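# Resonances in the n-Centers Coulomb Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of the Schrödinger operator with $n$ fixed Coulomb centers, with charges of either sign, in two and three dimensions. At every large energy we prove a semiclassical spectral gap and the fractal Weyl upper bound. For generic positions of the centers we locate a string of resonances at the edge of the gap; in particular there are infinitely many resonances for each fixed value of Planck's constant. For $n\ge3$ coplanar centers at comparable distances we prove a fractal Weyl asymptotic formula, with explicit constant, in a joint limit of small Planck constant and large energy.

## 1 Introduction

This paper is about one quantum particle in the field of $n$ fixed point charges, the basic model of a molecule with clamped nuclei. The classical motion at high energy is well understood [KK, Kn]. For $n=2$ there is a single bounded orbit. For $n\ge3$ the bounded orbits form a hyperbolic Cantor set.

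For smooth potentials, hyperbolic trapping has known consequences for resonances. A single closed orbit produces a lattice of them [GeSj]. A sufficiently thin trapped set produces a resonance-free strip [NZ2], as it does for obstacles [Ik]. The number of resonances within $O(h)$ of a given energy is essentially at most $h^{-\delta}$, where $1+2\delta$ is the dimension of the trapped set [Sj, SZ, NSZ]. Matching lower bounds were obtained for a Walsh toy model [NZ1]. No general lower bound is known; see [BFRZ2] for a recent account and for counterexamples in which the trapped set contains fixed points.

These results do not apply to Coulomb potentials, since bounded orbits run into the singularities. Propagation through collisions is studied in [GK, Lo], and the resolvent bound at non-trapping energies is proved in [CJK]. Seri, Knauf, Degli Esposti and Jecko [SKDJ] studied the resonances of two centers in the plane by separation of variables. They close by asking whether resonances are present for $n\geq 3$, whether their density is a fractal power of $h$, and whether the gap and the fractal bound extend to that case.

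We address these questions for the pure Coulomb potential in dimensions two and three.

- The spectral gap and the fractal upper bound hold at every large energy $E$ (Theorems 2.1 and 2.2).
- If one pair of centers is farther apart than all others, there is a string of resonances at the edge of the gap (Theorem 2.3). This holds both semiclassically, for $h\ge\exp(-E^c)$, and for fixed $h$.
- For coplanar centers at comparable distances, the density of resonances is comparable to $h^{-\delta(E)}$, and we compute its asymptotics (Theorem 2.4). Here $h$ ranges over a family of values going down to $\exp(-c\log^2E)$.

We do not prove a lower bound for $n\ge3$ when $E$ is fixed and $h\to0$.

The mechanism is that each passage near a nucleus expands by a factor of order $E$. A wave therefore remembers its last $N\approx\log(1/h)/\log E$ collisions, and there are about $(n-1)^N$ such histories. We build an operator on amplitudes indexed by histories whose spectrum contains all the resonances. In the setting of Theorem 2.4 its leading part is a matrix made of Vandermonde blocks, and their invertibility gives the lower bound.

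Several ingredients come from elsewhere. The regularisation is that of Levi-Civita and Kustaanheimo–Stiefel, used for the quantum problem in [GK]. It turns a nucleus into a barrier top, which links our setting to [BFRZ1]. The multiple scattering identity is of Faddeev–Watson type, and the logarithmic weights follow [Ma, SZ]. Our treatment of the classical orbits resembles the anti-integrable limit of [BM]. Counting with a transfer operator on an $h$-net is an idea of [GLZ], and the block structure recalls [NZ1]. Finite matrices also describe strongly unstable Schottky surfaces at low frequency [We, Ta]. Logarithmic strings of resonances caused by singularities appear in [Zw, HW].

The paper is arranged as follows.

In Section 2 we define the system and state the results.

In Section 3 we express the resonances through one-center resolvents.

In Section 4 we compute the one-center Green's function, uniformly in the energy.

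In Section 5 we construct the transfer operator.

In Section 6 we prove the four theorems, and in Section 7 we list what remains open.

**Notation.** The constants $c,C>0$ may change from line to line. They never depend on $h$, and they depend on $E$ only in Section 6.2. An estimate $O(\cdot)$ for a phase or an amplitude holds in every $C^m$ norm, with a constant depending on $m$. We write $\tilde O(\cdot)$ if a factor $(\log E)^{C_m}$ is also allowed.

## 2 The n-centers system on $L^2(\mathbb R^d)$

### 2.1 The n-centers Coulomb system

Let $d\in\{2,3\}$ and $n\ge2$. Fix charges $Z_j\in\mathbb R\setminus\{0\}$ and distinct points $s_1,\dots,s_n\in\mathbb R^d$, **no three of them collinear**. We consider the form sum
$$\mathcal H=-h^2\Delta+V,\qquad V(x)=-\sum_{j=1}^n\frac{Z_j}{|x-s_j|}.$$
Its resonances are the eigenvalues uncovered by exterior complex scaling, counted with algebraic multiplicity. They do not depend on the distortion. Neither does the resolvent cut off to a region where the distortion is trivial [Hu, DZ].

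Given $E>0$, put
$$\varepsilon=1/E,\qquad \hbar=h/\sqrt E,\qquad \Lambda=\log E,\qquad L=\log(1/\hbar).$$
We write a resonance as $h^2k^2$ with $k=\hbar^{-1}+\lambda$, and we also call $\lambda$ a resonance. Equivalently, $z=(1+\hbar\lambda)^2$ is a resonance of
$$H=-\hbar^2\Delta+\varepsilon V.$$

An *edge* is a pair $e=(i,j)$ with $i\ne j$. It has length $\ell_e=|s_j-s_i|$ and direction $\omega_e=(s_j-s_i)/\ell_e$. The extreme lengths are $\ell_{\min}$ and $\ell_{\max}$. A *word* is a sequence in $\{1,\dots,n\}$ whose adjacent letters differ.

The energy $E$ is always large, and we work in two regimes.

- **(S)** Semiclassical: $h\le E^{-5/2}$, that is, $\hbar\le\varepsilon^3$. Put $\alpha=\varepsilon^{(d-1)/2}$ and $\varepsilon_*=\varepsilon\Lambda^C$.
- **(F)** Fixed $h$; constants may then depend on $h$. Put $\alpha=\varepsilon\hbar^{(d-3)/2}\asymp E^{-(d+1)/4}$ and $\varepsilon_*=\hbar^{1/3}$.

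Here $\alpha$ is the size of the amplitude for one scattering event, and $\varepsilon_*$ is the relative error in our formula for it.

### 2.2 Classical results

We use the following result of [Kn], which contains the planar problem as an invariant subsystem. For large $E$, the bounded orbits of the regularised flow are in bijection with the two-sided infinite words modulo shifts. The word lists the centers near which the orbit passes.

Let $1+2\delta(E)$ be the upper box dimension of the union of these orbits. Corollary 5.2 recovers the estimate
$$\delta(E)=\frac{\log(n-1)}{\log E+O(1)}.\tag{2.1}$$

### 2.3 Main results

**Theorem 2.1 (Spectral gap).** *There is $C$ such that for large $E$, in either regime, there is no resonance with*
$$|\operatorname{Re}\lambda|\le1,\qquad -\frac{\log(1/\alpha)}{\ell_{\max}}+C\le\operatorname{Im}\lambda\le0.$$

**Theorem 2.2 (Fractal upper bound).** *There is $E_0$ such that for all $E\ge E_0$, $A>0$ and $\delta'>\delta(E)$, the number of resonances with $|\lambda|\le A$ is $O(h^{-\delta'})$ as $h\to0$.*

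**Theorem 2.3 (Existence).** *Suppose that only one pair of centers is at distance $\ell_{\max}$. There is $c>0$ such that the following holds for large $E$, both in regime (F) and in regime (S) with $h\ge\exp(-E^c)$. There is $\lambda_0$ with*
$$|\operatorname{Re}\lambda_0|\le\frac{\pi}{\ell_{\max}},\qquad \operatorname{Im}\lambda_0=-\frac{\log(1/\alpha)}{\ell_{\max}}+O(1),$$
*such that for every integer $|m|\le\log E$ the disc $|\lambda-\lambda_0-\pi m/\ell_{\max}|<E^{-c}$ contains exactly one resonance. For $n=2$ no lower bound on $h$ is needed.*

*In particular, for each fixed $h$ there are infinitely many resonances $h^2k^2$ with*
$$\operatorname{Im}k=-\frac{d+1}{2\ell_{\max}}\log\operatorname{Re}k+O(1).$$

**Theorem 2.4 (Fractal Weyl law).** *Let $n\ge3$ and let the centers lie in a plane. Suppose that $\theta,A>0$ satisfy*
$$\frac{d-1}2+(n-2)\theta<A\ell_{\min}\le A\ell_{\max}<\frac{d+1}2-(n-2)\theta.\tag{2.2}$$
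*There is $c>0$ such that the following holds for large $E$. Let $N$ be an integer with $4\le N\le c\log E$, let $h=E^{\theta+1/2-N}$, and let $0<R\le N\log E$. Then the number of resonances with $|\operatorname{Re}\lambda|\le R$ and $-A\log E\le\operatorname{Im}\lambda\le0$ is*
$$(n-1)^{N-1}\Big(\frac{2R}{\pi}\sum_{i<j}|s_i-s_j|+O(\log E)\Big).\tag{2.3}$$
*Moreover $(n-1)^N\asymp h^{-\delta(E)}$, uniformly in $N$ and $E$.*

**Remarks 2.5.**

1. Condition (2.2) can be met exactly when $\ell_{\max}/\ell_{\min}<(d+1)/(d-1)$. This includes the regular $n$-gons with $n\le9$ in the plane and $n\le5$ in space, with arbitrary charges.
2. Formula (2.3) is an asymptotic formula when $R/\log E\to\infty$, which is allowed as $N\to\infty$. The density of resonances can be as large as a positive power of $E$.
3. The constants in Theorem 2.4 are locally uniform in $\theta$. So the theorem covers a positive proportion of the values of $\log(1/h)$ up to $c\log^2E$. ◇

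We use the multiplicity of characteristic values of holomorphic Fredholm families [GoSi]. It is additive for products and for block triangular families, and Rouché's theorem holds for it. It is the same for $I+AB$ and $I+BA$. For finite rank perturbations of $I$ it is the order of vanishing of the determinant. Two families are called *equivalent* if they have the same characteristic values with the same multiplicities.

## 3 Reduction to one-center resolvents

Fix $\nu>0$ much smaller than all the angles of the triangles $s_is_js_l$ and their supplements. Then fix $r_0\ll\nu\ell_{\min}$. Put
$$B_j=\{|x-s_j|\le4r_0\},\qquad \mathcal A_j=\{r_0<|x-s_j|<4r_0\}.$$
Let $\varrho_j,\chi_j$ be cutoffs that are radial about $s_j$. The function $\varrho_j$ equals $1$ near $s_j$ and is supported in $|x-s_j|<r_0/2$. The function $\chi_j$ equals $1$ for $|x-s_j|\le2r_0$ and is supported in $|x-s_j|<3r_0$. Define
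$$Q_j=-\frac{\varepsilon Z_j\varrho_j}{|x-s_j|},\qquad H_\emptyset=H-\sum_jQ_j,\qquad H_j=H_\emptyset+Q_j.$$
Thus $H_j$ has a single singularity. Let $R_\emptyset$ and $R_j$ be the resolvents at $z$ after exterior scaling.

**Proposition 3.1.** *There are $\varepsilon_0,C_1$ such that for $\varepsilon\le\varepsilon_0$, every $M\ge1$ and small $\hbar$, the operators $H_\emptyset$ and $H_j$ have no resonances in $|\lambda|\le ML$. In that disc $\|R_j\|_{L^2(\mathcal A_j)\to H^1(\mathcal A_l)}\le C_M\hbar^{-C_1M}$.*

*Proof.* Put $s_j=0$ and $Z=Z_j$. Write the symbol of $H_j$ as $p=\xi^2-\varepsilon Z/|x|+\varepsilon W$, with $W$ smooth.

Let $\zeta$ be a radial function equal to $1$ for $|x|\le r_0/4$ and for large $|x|$. Let it vanish on a shell $r_0/2\le|x|\le R_0$ containing $\mathcal A_j$ and the other balls. Distort $H_j$ by $x\mapsto(1+i\vartheta\zeta(x))x$, with $\vartheta=C_2M\hbar L$, and call the result $H_\vartheta$. The singular part of $(1+i\vartheta)H_\vartheta$ is the *real* function $-\varepsilon Z/|x|$.

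Let $\psi\in C_c^\infty$ equal $1$ for $|\xi|\le3$. Let $B$ be the Weyl quantisation of $(1-\zeta)\psi(\xi)\,x\cdot\xi$, multiplied on both sides by a cutoff vanishing near $0$. Then $e^{\pm\vartheta B/\hbar}=O(\hbar^{-CM})$, and $B$ does not see the singularity. Expand
$$\tilde H=e^{-\vartheta B/\hbar}H_\vartheta e^{\vartheta B/\hbar}$$
in commutators. The Taylor remainder of order $m$ is $O(\vartheta^m\hbar^{-CM})$. So away from $0$ the operator $\tilde H$ has symbol $p-i\vartheta\{p,f\}+O(\vartheta^2\langle\xi\rangle^2)$. Here $f=x\cdot\xi$ outside the set $\Omega=\{x\in\operatorname{supp}(1-\zeta),\ |\xi|\ge3\}$.

Choose a symbol $b\le1$ of order zero. Let it equal $1$ for $|\xi|\le2$, for $x$ near $0$ and for large $x$, and let it equal $-C_0$ on $\Omega$. Quantise $b-1$ with cutoffs as above and put $Q=I+i\vartheta b^w$. The singularity does not contribute to the imaginary part of $Q(\tilde H-1)$. That imaginary part has principal symbol $\vartheta\big(b(p-1)-\{p,f\}\big)$. Outside $\Omega$ the bracket equals
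$$(b-1)(p-1)-\xi^2-1+\varepsilon(W+x\cdot\nabla W)\le-\tfrac12\langle\xi\rangle^2.$$
On $\Omega$ the same bound holds if $C_0$ is large. For large $C_2$, Gårding's inequality now gives
$$-\operatorname{Im}\langle Q(\tilde H-z)u,u\rangle\ge\tfrac\vartheta8\big(\|u\|^2+\|\hbar\nabla u\|^2\big).$$
By the Lax–Milgram theorem $H_\vartheta-z$ is invertible, with the stated bound. For $H_\emptyset$ take $Z=0$, and let $\zeta$ vanish for $|x|\le R_0$. ∎

Let $\mathfrak h=\bigoplus_{(i,j)}L^2(\mathcal A_j)$, the sum being over all edges. Define the compact operator
$$(\mathcal Mf)_{jl}=[H,\chi_l]\,R_j\sum_{i\ne j}f_{ij}.$$

**Proposition 3.2.** *In $|\lambda|\le ML$ the resonances of $H$ are, with multiplicity, the characteristic values of $I-\mathcal M(\lambda)$.*

*Proof.* We use one exterior scaling for all operators and view them as maps $H^1\to H^{-1}$. We have $(H-z)R_\emptyset=I+\sum_jQ_jR_\emptyset$. This is equivalent to the $n\times n$ system $I+(Q_lR_\emptyset)_{l,j}$. Multiplying on the right by $\operatorname{diag}(I+Q_jR_\emptyset)^{-1}$ gives $I+(Q_lR_j)_{l\ne j}$. We may restrict this to vectors whose $j$-th entry is supported in $\operatorname{supp}\varrho_j$.

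If $(H_\emptyset-z)v=0$ in $B_l$, then
$$R_\emptyset[H,\chi_l]v=\chi_lv.\tag{3.1}$$
Hence $Q_lR_j=Q_lR_\emptyset\cdot[H,\chi_l]R_j$ on such vectors. Exchange the two factors and use $R_jQ_jR_\emptyset=R_\emptyset-R_j$. We obtain $I+N_0-M_0$ on $\bigoplus_jL^2(\mathcal A_j)$, where
$$N_0=([H,\chi_l]R_\emptyset)_{l\ne j},\qquad M_0=([H,\chi_l]R_j)_{l\ne j}.$$
By (3.1), $N_0^2=N_0M_0=0$. So $I+N_0-M_0=(I+N_0)(I-M_0)$, and $I+N_0$ is invertible. One more exchange of factors turns $M_0$ into $\mathcal M$. ∎

## 4 Asymptotics of the one-center Green's function

For $e=(i,j)$ define the axis and the cone
$$x_e(\rho)=s_j-\rho\,\omega_e,\qquad \mathcal C_e=\Big\{x'\in\mathcal A_j:\Big|\frac{s_j-x'}{|s_j-x'|}-\omega_e\Big|\le4\nu\Big\}.$$
For $x\in B_l$ with $l\ne j$, and $x'\in\mathcal C_e$, let $\hat x,\hat x'$ be the directions of $x,x'$ seen from $s_j$. Put
$$q(x,x')=\big(\tfrac12|x-s_j|\,|x'-s_j|\,(1+\hat x\cdot\hat x')\big)^{1/2}.$$
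Since no three centers are collinear, $q\ge c$. The aim of this section is the following result.

**Proposition 4.1.** *Fix $M$ and $K$. In $|\lambda|\le ML$ the family $I-\mathcal M$ is equivalent to $I-\mathcal M'$, where $\mathcal M'=\mathcal M_0+O(\hbar^K)$. Both $\mathcal M'$ and $\mathcal M_0$ are holomorphic in $\lambda$. The only nonzero blocks of $\mathcal M_0$ go from an edge $e=(i,j)$ to an edge $(j,l)$, and have kernel*
$$\alpha\,\hbar^{-\frac{d-1}2}\,e^{iS_j(x,x')/\hbar}\,e^{i\lambda t(x,x')}\,\zeta_e(x')\big(c_j\,\hat x\cdot\nabla\chi_l(x)\,q^{1-d}+O(\varepsilon_*)\big).\tag{4.1}$$
*Here $c_j\neq0$ is a constant, and the kernel vanishes for $x\notin\operatorname{supp}\nabla\chi_l$. The cutoff $\zeta_e\in C_c^\infty(\mathcal C_e)$ equals $1$ near $x_e([2r_0,3r_0])$. The functions $t$ and $S_j$ are real and satisfy*
$$t=|x'-s_i|+|x'-s_j|+\tilde O(\varepsilon),\qquad S_j=|x-s_j|+|x'-s_j|+\varepsilon Z_j\Lambda+\varepsilon\sigma_j,$$
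$$\sigma_j=Z_j\log q+w_j(x)+w_j(x')+\mathrm{const}+\tilde O(\varepsilon),\qquad w_j=O(1).$$
*On the annuli, $S_j$ solves the eikonal equation $|\nabla S_j|^2+\varepsilon V=1$ in each variable. In regime (F), replace $\varepsilon$ by $0$ in $t$, in $S_j$ and in the eikonal equation.*

Sections 4.1–4.3 treat regime (S), and Section 4.4 treats regime (F). We put $s_j=0$ and use $Z$ and $W$ as in Proposition 3.1.

### 4.1 Regularisation

Let $D=2(d-1)$. Let $\kappa:\mathbb R^D\to\mathbb R^d$ be the complex square if $d=2$, and the Hopf map if $d=3$. Its fibres are the orbits of $\mathbb G=\{\pm1\}$ and $\mathbb G=U(1)$, respectively. For $x=\kappa(y)$ and $x'=\kappa(y')$ we have
$$|x|=|y|^2,\qquad \Delta_y(u\circ\kappa)=4|y|^2(\Delta u)\circ\kappa,\qquad \max_{g\in\mathbb G}\,y\cdot gy'=q(x,x').$$
The image of the measure $|y|^2dy$ is a constant multiple of $dx$. Thus $(H_j-z)u=f$ becomes $P(u\circ\kappa)=|y|^2f\circ\kappa$, where
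$$P=-\tfrac{\hbar^2}4\Delta_y-U(y)-\varepsilon Z-\hbar\mu|y|^2,\qquad U=|y|^2(1-\varepsilon W\circ\kappa),\qquad \mu=2\lambda+\hbar\lambda^2.$$
This is a smooth perturbation of the inverted harmonic oscillator.

Since $U$ is convex, the action $\int_0^T(|\dot\gamma|^2+U(\gamma)+\varepsilon Z)\,dt$ has exactly one critical path $\gamma$ from $y'$ to $y$. Let $\mathcal S(T,y,y')$ be its action and put $I=\int_0^T|\gamma|^2dt$. For $\varepsilon=0$ the action is
$$\mathcal S_0=\frac{(|y|^2+|y'|^2)\cosh T-2y\cdot y'}{\sinh T}.$$

**Lemma 4.2.** *For $y,y'$ in a fixed ball, $1\le T\le2\Lambda$ and small $\varepsilon$,*
$$\mathcal S=\mathcal S_0+\varepsilon ZT+\varepsilon w(y)+\varepsilon w(y')+\tilde O(\varepsilon e^{-T}+\varepsilon^2),\tag{4.2}$$
$$\partial_y\partial_{y'}(\mathcal S-\mathcal S_0)=\tilde O(\varepsilon e^{-T}),\qquad I=\tfrac12(|y|^2+|y'|^2)+\tilde O(e^{-T}+\varepsilon).$$
*Here $w=O(1)$ is $\mathbb G$-invariant. The estimates include derivatives in $T,y,y'$.*

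*Proof.* The equation of motion is $\ddot\gamma=\gamma+\varepsilon f(\gamma)$, with $f$ smooth and $f(0)=0$. Let $\gamma_0$ be the path for $\varepsilon=0$. Then
$$\gamma(t)=\gamma_0(t)-\varepsilon\int_0^Tg_T(t,s)f(\gamma(s))\,ds,$$
where the Dirichlet Green's function satisfies $|g_T|+|\partial_tg_T|\le2e^{-|t-s|}$. This kernel has norm $O(1)$ for the supremum norm. It has norm $O(\Lambda)$ for the supremum norms weighted by $e^{-t}$, by $e^{t-T}$, or by their sum.

Since $\varepsilon\Lambda$ is small, we can solve by iteration and differentiate. By induction on the order, each derivative of $(\gamma-\gamma_0,\dot\gamma-\dot\gamma_0)$ in $y,y'$ is $O(\varepsilon)$. It is also $\tilde O(\varepsilon)$ times a weight. The weight is $e^{-t}+e^{t-T}$ for no derivative, $e^{t-T}$ for derivatives in $y$ only, $e^{-t}$ for derivatives in $y'$ only, and $e^{-T}$ for mixed derivatives. Derivatives in $T$ behave like those in $y$, because $\partial_T\gamma=-\partial_y\gamma\cdot\dot\gamma(T)$.

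The estimate for $I$ follows, and $\partial_y\mathcal S=2\dot\gamma(T)$ gives the one for the mixed derivative. Next, $\partial_T\mathcal S=\varepsilon Z+U(\gamma(t))-|\dot\gamma(t)|^2$ for every $t$. Taking $t=T/2$ gives
$$\partial_T(\mathcal S-\mathcal S_0)=\varepsilon Z+\tilde O(\varepsilon e^{-T}).$$
Finally, $\mathcal S$ is symmetric in $y,y'$, and $\mathcal S(T,0,0)=\varepsilon ZT$. So (4.2) holds with $\varepsilon w(y)=(\mathcal S-\mathcal S_0)(\Lambda,y,0)-\varepsilon Z\Lambda$. ∎

### 4.2 The parametrix

There are no conjugate points, so the Van Vleck parametrix for $i\hbar\partial_T-P$ exists for all $T>0$. It is
$$\mathcal K=(\pi i\hbar)^{-D/2}e^{i\mathcal S/\hbar}\sum_{m\le K'}\hbar^ma_m,\qquad a_0=\det\big(-\tfrac12\partial_y\partial_{y'}\mathcal S\big)^{1/2}e^{i\mu I},$$
$$a_{m+1}=\tfrac i4\,a_0\int_0^T(a_0^{-1}\Delta_ya_m)(t,\gamma(t),y')\,dt.$$
As usual, $T\mathcal S$ and $T^{D/2-m}a_m$ are smooth up to $T=0$, and $\mathcal K|_{T=0}=\delta(y-y')$. By Lemma 4.2, for $1\le T\le2\Lambda$ each derivative of $a_m$ is bounded by $e^{-DT/2}|e^{i\mu I}|$ times a power of $L$.

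Let $\chi=1$ on $[0,3/2]$ and $\chi=0$ on $[2,\infty)$. Define
$$\mathcal G(x,x')=\frac{c_d}\hbar\int_{\mathbb G}\int_0^\infty\chi(T/\Lambda)\,\mathcal K(T,y,gy')\,dT\,dg.\tag{4.3}$$
The constant $c_d\ne0$ is chosen so that $(\mathcal Gf)\circ\kappa=\frac i\hbar\iint\chi\,\mathcal K\,|y'|^2f(\kappa y')\,dy'dT$.

**Lemma 4.3.** *Given $M$ and $K$, for large $K'$ we have $R_j-\mathcal G=O(\hbar^K):L^2(\mathcal A_j)\to H^1(\mathcal A_l)$ for $l\ne j$ and $|\lambda|\le ML$.*

*Proof.* We fix a large radius $R_1$ below, and take $M'\ge2M$. First let $|\lambda|\le M'L$ and $\operatorname{Im}\lambda\ge M'L/2$. Let $f\in C_c^\infty(\mathcal A_j)$, and let $u$ be $\mathcal Gf$ cut off at $|x|\approx R_1$. Then $(H_j-z)u-f$ consists of three terms.

The first comes from truncating the sum in $\mathcal K$. It is $O(\hbar^{K'-C})\|f\|$.

The second comes from $\chi'$. There $T\ge3\Lambda/2$, so $\partial_T\mathcal S=\varepsilon Z(1+o(1))$ and the higher $T$-derivatives are $O(\varepsilon)$. Since $\hbar/\varepsilon\le\hbar^{2/3}$, integration by parts gives $O(\hbar^\infty)\|f\|$. Both terms get divided by $|y|^2=|x|$, which is harmless because $1/|x|\in H^{-1}_{\rm loc}$.

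The third comes from the cutoff at $R_1$, where $|y|\ge2|y'|$. For $T$ below an absolute constant we have $|\partial_T\mathcal S|\ge c/T^2$, and the contribution is $O(\hbar^\infty)$. For larger $T$ we have $I\ge cR_1$, so $|e^{i\mu I}|\le\hbar^{cM'R_1}$. Here $c$ is independent of $R_1$.

By self-adjointness, $(H_j-z)^{-1}:H^{-1}\to H^1$ is $O(\hbar^{-C})$ for these $\lambda$. So for large $K'$ we get $R_j-\mathcal G=O(\hbar^{cM'R_1-C})$ on the upper arc of the circle $|\lambda|=M'L$.

On the whole disc the difference is holomorphic. By Proposition 3.1 and (4.3) it is $O(\hbar^{-C_3M'})$, with $C_3$ independent of $R_1$. Seen from $|\lambda|\le M'L/2$, the arc has harmonic measure bounded below. So we can fix $R_1$, independently of $M'$, such that the two-constants theorem gives $O(\hbar^{M'-C})$ in the smaller disc. Now take $M'$ large. ∎

### 4.3 Direct and reflected waves

We now prove Proposition 4.1 in regime (S). Let $\Pi$ act on the component $e=(i,j)$ of $\mathfrak h$ by $\tilde\chi_j\psi_e(\hbar D)\tilde\chi_j$. Here $\tilde\chi_j\in C_c^\infty(\mathcal A_j)$ equals $1$ near $\operatorname{supp}\nabla\chi_j$. The function $\psi_e$ equals $1$ within distance $\nu$ of $\omega_e$ and is supported within distance $2\nu$. Let $\zeta_e=1$ on the part of $\operatorname{supp}\tilde\chi_j$ in the cone of aperture $3\nu$. Split (4.3) smoothly into a *direct* part $T\le2T_1$ and a *reflected* part $T\ge T_1$, with $T_1$ a large constant.

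In the direct part, small $T$ is non-stationary, and otherwise $\mathcal S=\mathcal S_0+O(\varepsilon)$. The critical points of $\mathcal S_0$ in $(T,g)$ correspond to the free straight path from $x'$ to $x$. Its momentum is within $O(r_0)$ of $\omega_{jl}$ at both ends, and $\omega_{jl}$ is far from every $\omega_{ij}$. In the reflected part, Lemma 4.2 gives
$$\nabla_x\mathcal S=\hat x+O(e^{-T_1}+\varepsilon),\qquad \nabla_{x'}\mathcal S=\hat x'+O(e^{-T_1}+\varepsilon).$$
Let $\mathcal M_{\rm ref}$ be built from the reflected part, with $\zeta_e(x')$ inserted. Non-stationary phase gives, up to errors $O(\hbar^K)$ with $K$ as large as we wish,
$$\Pi\mathcal M=\mathcal M,\qquad \Pi\mathcal M_{\rm ref}=\mathcal M_{\rm ref},\qquad \mathcal M\Pi=\mathcal M_{\rm ref}\Pi.$$
So $\mathcal M_1=\mathcal M-\mathcal M_{\rm ref}$ satisfies $\mathcal M_1^2=O(\hbar^K)$ and $\mathcal M_1\mathcal M_{\rm ref}=O(\hbar^K)$. Therefore $I-\mathcal M_1$ has a polynomially bounded inverse, and
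$$I-\mathcal M=(I-\mathcal M_1)\big(I-\mathcal M_{\rm ref}+O(\hbar^K)\big).\tag{4.4}$$

It remains to evaluate the reflected part. Write $y\cdot gy'=q\cos\beta$, where $\beta\in\{0,\pi\}$ if $d=2$ and $\beta$ runs over the circle if $d=3$. By (4.2),
$$\mathcal S=|x|+|x'|+\varepsilon w(y)+\varepsilon w(y')+\varepsilon ZT-4qe^{-T}\cos\beta+O(e^{-2T})+\tilde O(\varepsilon e^{-T}+\varepsilon^2).$$
In $(T,\beta)$ there is exactly one critical point. It lies within $\tilde O(\varepsilon)$ of
$$T=\Lambda+\log(4q/|Z|),\qquad \cos\beta=-\operatorname{sgn}Z.$$
Its Hessian is $\varepsilon\operatorname{diag}(Z,-Z)+\tilde O(\varepsilon^2)$, where the second entry is absent if $d=2$. Outside a fixed neighbourhood of this point the gradient is at least $c(\varepsilon+e^{-T})$, and all derivatives are $O(\varepsilon+e^{-T})$.

Stationary phase with large parameter $\varepsilon/\hbar$ now applies. Each correction has relative size $(\hbar/\varepsilon)L^C=O(\varepsilon)$. Since $a_0=(\sinh T)^{-D/2}e^{i\mu I}(1+\tilde O(\varepsilon))$, the reflected part equals
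$$\alpha\,\hbar^{-\frac{d+1}2}e^{iS_j/\hbar}e^{i\lambda(|x|+|x'|+\tilde O(\varepsilon))}\big(c\,q^{1-d}+O(\varepsilon_*)\big)+O(\hbar^K),\qquad c\in\mathbb C\setminus\{0\}.\tag{4.5}$$
Here $S_j$ is the critical value, and it has the stated form. The eikonal equation follows from the Hamilton–Jacobi equation for $\mathcal S$, because $\partial_T\mathcal S=0$ at the critical point.

To leading order, $[H,\chi_l]$ multiplies (4.5) by $-2i\hbar\,\hat x\cdot\nabla\chi_l$. Finally, we conjugate by the operator that multiplies the component $(i,j)$ by $e^{-i\lambda|x-s_i|}$. This gives (4.1). ∎

### 4.4 Fixed Planck constant

In regime (F) the number $\eta=\varepsilon/\hbar$ is $O(\hbar)$. We use the phase $\mathcal S_0$ and move the potential into the transport equation. This multiplies $a_0$ by
$$\exp\Big(i\eta ZT-i\eta\int_0^T|\gamma_0|^2\,W\circ\kappa(\gamma_0)\,dt\Big).$$
We cut off at $T\approx M''L$ with $M''$ large. The resulting error is negligible because of the factor $e^{-DT/2}$. Lemma 4.3 and (4.4) then hold with the same proofs, for every $\eta\in[0,1]$ regarded as an independent parameter.

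At $\eta=0$ the resolvent is the free one. Its kernel is $e^{ik|x-x'|}$ times a symbol, so $\mathcal M\Pi=O(\hbar^\infty)$ in that case. In (4.4) we may therefore subtract from $\mathcal M_{\rm ref}$ its value at $\eta=0$.

Substitute $e^{-T}=\hbar s$ in the reflected part. The gradient of $\mathcal S_0/\hbar$ in $(T,\beta)$ is comparable to $s$, so the range $s\ge\hbar^{-c'}$ is negligible for any $c'>0$. For small $c'$, the rest is a constant times
$$\hbar^{-1}e^{ik(|x|+|x'|)}\Big(\hbar^{-i\eta Z}e^{i\eta w_0(x,x')}\int_{\mathbb G}\int_0^\infty s^{d-2-i\eta Z}e^{-4isq\cos\beta}\,ds\,dg+O(\hbar^{1/2})\Big).$$
Here $w_0=O(1)$, and the integral is oscillatory. The error bound also holds for the first $\eta$-derivative, in any prescribed $C^m$ norm.

The integral is a constant times $(4q)^{-v}\mathfrak m(v)$ at $v=d-1-i\eta Z$. The function $\mathfrak m$ is the Mellin transform of $\cos s$ if $d=2$, and of $J_0(s)$ if $d=3$:
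$$\mathfrak m(v)=\Gamma(v)\cos\frac{\pi v}2\quad(d=2),\qquad \mathfrak m(v)=\frac{2^{v-1}\Gamma(v/2)}{\Gamma(1-v/2)}\quad(d=3).$$
In both cases $\mathfrak m$ has a simple zero at $v=d-1$. After the subtraction, the bracket is thus $\eta\big(cq^{1-d}+O(\hbar^{1/2})\big)$ with $c\ne0$. Since $\hbar^{-1}\eta=\alpha\hbar^{-(d+1)/2}$, we obtain (4.5) with $S_j=|x|+|x'|$. We conclude as before. ∎

## 5 Lagrangian states and the transfer operator

### 5.1 Phases

We describe regime (S). In regime (F) one sets $\varepsilon=0$ in this subsection, and there is just one phase per edge, up to constants.

Call $\varphi$ *admissible* for $e=(i,j)$ if it solves the eikonal equation on $\mathcal A_j$ and
$$\varphi=|x-s_i|+\varepsilon v\ \text{ on }B_j,\qquad \|\nabla^mv\|_\infty\le K_m\quad(m\ge1).$$
For $x\in B_l$, let $\Gamma(x,\rho)$ be the critical point of $S_j(x,\cdot)+\varphi$ on $\mathcal C_e\cap\{|x'-s_j|=\rho\}$. Let $\mathcal T_l\varphi(x)$ be the critical value. Write $\Sigma_e$ for the cap with $\rho=2r_0$, and put $x_e=x_e(2r_0)$ and $\Gamma(x)=\Gamma(x,2r_0)$.

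A *past* is a left-infinite word $\mathbf w$.

**Lemma 5.1.** *The constants $K_m$ can be chosen independently of $\varepsilon$ so that the following hold.*

*(a) We have $\Gamma(x,\rho)=x_e(\rho)+O(\varepsilon)$, and $\mathcal T_l\varphi$ does not depend on $\rho$. Both $S_j(\cdot,x')$ and $\mathcal T_l\varphi$ are admissible for $(j,l)$.*

*(b) If the same $N$ maps $\mathcal T_l$ are applied to two admissible phases, the gradients of the results differ by at most $C_m(C\varepsilon)^N$ in $C^m$. So each past defines an admissible phase $\varphi_{\mathbf w}$, with $\mathcal T_l\varphi_{\mathbf w}=\varphi_{\mathbf wl}$ up to a constant.*

*(c) For pasts with the same last edge $e=(i,j)$, put $\operatorname{dist}(\mathbf w,\mathbf w')=|\nabla(\varphi_{\mathbf w}-\varphi_{\mathbf w'})(x_e)|$. Then on all of $B_j$,*
$$|\nabla(\varphi_{\mathbf w}-\varphi_{\mathbf w'})|\asymp\operatorname{dist},\qquad |\nabla^m(\varphi_{\mathbf w}-\varphi_{\mathbf w'})|\le C_m\operatorname{dist}\quad(m\geq1).$$
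*Appending a letter multiplies the distance by a factor $\asymp\varepsilon$. If the two pasts share exactly their last $N$ edges, then $(c\varepsilon)^N\le\operatorname{dist}\le(C\varepsilon)^N$.*

*Proof.* (a) On each cap, $|x'-s_i|$ has a single critical point $x_e(\rho)$, a nondegenerate minimum. The implicit function theorem gives $\Gamma$, with $|\partial_x\Gamma|\le C\varepsilon$.

At $\Gamma$ the tangential parts of $\nabla_{x'}S_j$ and $\nabla\varphi$ are opposite. The two vectors have equal length, and their radial parts are close to $1$ and $-1$. So the vectors are opposite, and the critical value does not depend on $\rho$.

The identity $\nabla\mathcal T_l\varphi=\nabla_xS_j(x,\Gamma(x))$ gives the eikonal equation and determines $K_1$ and $K_2$. For $m\geq2$, the derivative of order $m+1$ of the new $v$ contains $\nabla^{m+1}v$ with a coefficient at most $C(C\varepsilon)^m<1/2$. The remaining terms involve only lower derivatives. So the $K_m$ can be chosen inductively.

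(b) Let $p$ be the tangential gradient of $\varphi-\varphi'$ on $\Sigma_e$. Subtracting the equations for the two critical points gives
$$\nabla(\mathcal T_l\varphi-\mathcal T_l\varphi')(x)=\varepsilon\,Q(x)\,p(\Gamma(x)).\tag{5.1}$$
Here $-Q$ is an averaged mixed Hessian of $\sigma_j$ times the inverse of an averaged tangential Hessian of $S_j+\varphi'$. Thus $Q=Q_{el}+\tilde O(\varepsilon)$, where $Q_{el}$ depends only on $e$ and $l$. Differentiating (5.1) and using induction on $m$ proves (b).

(c) We have
$$\nabla_x\log q=\frac{\hat x+\hat x'}{2|x-s_j|(1+\hat x\cdot\hat x')}.\tag{5.2}$$
The component along $\hat x$ does not depend on $\hat x'$. The orthogonal component is a multiple of the stereographic projection of $\hat x'$ from $-\hat x$, which is an embedding. Hence $Q_{el}$ is injective, with range orthogonal to $\hat x$. On $\Sigma_{jl}$ this range is nearly tangential.

For $N=1$ the two phases come from different cones at the same center. So (5.2) gives (c), with $\operatorname{dist}\asymp\varepsilon$. If (c) holds for one pair, then $p(\Gamma(x))=p(x_e)+O(\varepsilon)|p(x_e)|$. Then (5.1) gives (c) for the pair with one letter appended. The constants $C_m$ are chosen inductively as in (a). ∎

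**Corollary 5.2.** *The set of pasts with a given last edge has upper box dimension $\delta(E)$ for the metric $\operatorname{dist}$, and (2.1) holds.*

*Proof.* By (c), each of these sets contains a bi-Lipschitz copy of each of the others when $n\geq3$, so their covering numbers are comparable. For $n=2$ they are single points. The bounds in (c) show that their dimension is given by the right side of (2.1).

Fix a two-sided word. The maps $\Gamma$ along it are contractions, so there is a unique sequence of points on the caps in which each point is the image of the next. By criticality, the trajectories that generate the $S_j$ join up at these points. They form the bounded orbit of Section 2.2.

This orbit crosses $\Sigma_{ij}$ on the graph of $\nabla\varphi_{\mathbf w}$, where $\mathbf w$ is its past. The reversed orbit crosses $\Sigma_{ji}$ on the graph belonging to the reversed future. The flight between the two caps is a diffeomorphism. The two families of graphs are transversal, since one consists of diverging and the other of converging wave fronts. By (c), the crossing point is therefore a bi-Lipschitz function of the pair (past, reversed future). So the dimension of the trapped set is one plus twice that of the set of pasts. ∎

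### 5.2 Amplitudes

Amplitudes on $B_j$ are taken to be $C^r$ functions on a torus containing $B_j$. From now on $|\lambda|\le ML$ and $|\operatorname{Im}\lambda|\le A\Lambda$, and we take $K=r$ in Proposition 4.1.

Let $J$ be convolution at scale $\hbar^{1/4}$ with a Schwartz function of integral one whose higher moments all vanish. Then $\|J\|_{C^r\to C^r}$ is bounded independently of $r$, and
$$\|a-Ja\|_\infty\le C\hbar^{r/4}\|a\|_{C^r},\qquad \|Ja\|_{C^{r+m}}\le C\hbar^{-m/4}\|a\|_{C^r}.$$
Define
$$\varpi_e(\rho)=\zeta_e(x_e(\rho))\big(1-\rho/\ell_e\big)^{\frac{d-1}2},\qquad \pi_e(a)=\int a(x_e(\rho))\,\varpi_e(\rho)\,d\rho,$$
$$\beta_{el}(x)=c_j'\,\hat x\cdot\nabla\chi_l(x)\,\big(|x-s_j|(1-\hat x\cdot\omega_e)\big)^{-\frac{d-1}2}.$$
The constant $c_j'\ne0$ is $c_j$ times a universal factor from stationary phase. On the axis of $(j,l)$ the powers of $\ell_{jl}-\rho$ cancel, so
$$m_{el}:=\pi_{jl}(\beta_{el})=c_j'\big(\ell_{jl}(1-\omega_{jl}\cdot\omega_e)\big)^{-\frac{d-1}2}\neq0.\tag{5.3}$$

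**Lemma 5.3.** *Let $\varphi$ be admissible for $e=(i,j)$. The $(j,l)$ component of $\mathcal M'(ae^{i\varphi/\hbar})$ is*
$$(\mathcal La)\,e^{i\mathcal T_l\varphi/\hbar}+O_{L^2}(\hbar^{r/4-C_A})\|a\|_{C^r},$$
*with $C_A$ independent of $r$. The operator $\mathcal L$ is holomorphic in $\lambda$, and*
$$\mathcal La(x)=\alpha\int e^{i\lambda t(x,\Gamma(x,\rho))}\big(\beta_{el}(x)\varpi_e(\rho)+O(\varepsilon_*)\big)(Ja)(\Gamma(x,\rho))\,d\rho+\mathcal L'a(x).\tag{5.4}$$
*Here $\|\mathcal L'\|_{C^r\to C^r}\le C_r\,\alpha\,\hbar^{1/3}\sup|e^{i\lambda t(x,\Gamma)}|$. If also $|\lambda|\le M\Lambda^2$, then in $C^r$*
$$\mathcal La=\alpha e^{i\lambda\ell_e}\big(\pi_e(a)\beta_{el}+O(\varepsilon_*)\|a\|_{C^r}\big).\tag{5.5}$$

*Proof.* Replace $a$ by $Ja$; this costs an error of the stated size. Apply stationary phase to (4.1) on each sphere $|x'-s_j|=\rho$, and keep $r$ terms. The Hessian is $\rho^{-1}+(\ell_e-\rho)^{-1}$ times the identity, up to $O(\varepsilon)$. The leading term is the integral in (5.4).

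The term of order $\hbar^m$ contains $2m$ derivatives. So its relative size in $C^r$ is $O(\hbar^{m/2}L^C)$, and these terms form $\mathcal L'$. The remainder is $O(\hbar^{r/2-C_A})$.

For (5.5), use $\Gamma=x_e(\rho)+O(\varepsilon)$ and $t(x,\Gamma)=\ell_e+\tilde O(\varepsilon)$. ∎

### 5.3 The transfer operator

A *net* is a finite set $\mathcal N$ of pasts such that every past is within distance $\hbar$ of an element of $\mathcal N$ with the same last edge. For $\mathbf w\in\mathcal N$ and each possible next letter $l$, choose such an element $\mathbf w'$ for $\mathbf wl$.

On $Y=\ell^1(\mathcal N;C^r)$ define $\mathbb T_0$ as follows. It sends the amplitude $a$ at $\mathbf w$ to the amplitudes
$$e^{i(\mathcal T_l\varphi_{\mathbf w}-\varphi_{\mathbf w'})/\hbar}\,\mathcal La\quad\text{at }\mathbf w'.$$
By Lemma 5.1(c) the exponential is bounded in $C^r$. We call it a *merging factor*.

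**Proposition 5.4.** *Given $A$ and $B$, the following holds for large $r$ and small $\hbar$. Equip $C^r$ with an equivalent norm, independent of $\hbar$, that dominates the supremum norm. Suppose that all operators $\mathcal L$, with or without merging factors and summed over $l$, have norm at most $K_0$, where $K_0\ge1$. Let $0<\tau<1$ satisfy $K_0/\tau\le\varepsilon^{-B}$.*

*Then there are a Banach space $X=Y\oplus X'$, a surjection $\Phi:X\to\mathfrak h$ independent of $\lambda$, and a holomorphic family $\mathbb T$ on $X$ such that*
$$\Phi\mathbb T=\mathcal M'\Phi,\qquad \|\mathbb T-\mathbb T_0\oplus0\|\le2\tau,\qquad \|\Phi|_{X'}\|\le C\tau.$$
*On $Y$ we have $\Phi(a_{\mathbf w})=\sum_{\mathbf w} a_{\mathbf w}e^{i\varphi_{\mathbf w}/\hbar}$, each term being placed in the component of its last edge. Moreover $I-\mathbb T$ is block triangular, with diagonal blocks $(I-\mathbb T)|_{\ker\Phi}$ and $I-\mathcal M'$.*

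*Proof.* Cut the supports of the $\zeta_e$ into cubes of side $\hbar$, and choose a point $x'_c$ in each piece. Splitting the $x'$-integral in (4.1) gives
$$\mathcal M_0f=\sum_ca_c\,e^{iS_j(\cdot,x'_c)/\hbar},\qquad \sum_c\|a_c\|\le\hbar^{-C_A}\|f\|.$$
Call these phases the first generation. Generation $m+1$ consists of the images of generation $m$ under the maps $\mathcal T_l$. Let $X_m$ be the $\ell^1$ space of amplitudes indexed by generation $m$.

Take $m_0=\lceil2L/\Lambda\rceil$. By Lemma 5.1(b), the phases of generation $m_0+1$ can be merged into the net, with bounded merging factors.

Put $X'=\mathfrak h\oplus X_1\oplus\dots\oplus X_{m_0}$. Let $\Phi$ be the identity on $\mathfrak h$, and the sum of the corresponding Lagrangian states on the other summands. The main part of $\mathbb T$ consists of the maps
$$\mathfrak h\to X_1\to\dots\to X_{m_0}\to Y,\qquad Y\to Y.$$
The first is the decomposition above, and the others are given by the operators $\mathcal L$. The difference between $\mathcal M'\Phi$ and $\Phi$ applied to the main part is placed in the summand $\mathfrak h$. So $\Phi\mathbb T=\mathcal M'\Phi$ holds exactly.

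Let $\Theta=K_0/\tau$. Give $X_m$ the weight $\Theta^{m_0+1-m}$, and give $\mathfrak h$ the weight $\Theta^{m_0+1}\hbar^{-C_A}$. Every main map except $Y\to Y$ then has norm at most $\tau$. Since $\Theta^{m_0+1}\le\hbar^{-CB}$, Lemma 5.3 shows that the errors have norm at most $\tau$ for large $r$. The bound on $\Phi|_{X'}$ follows from the weights. Finally $X=\ker\Phi\oplus\mathfrak h$, and $\ker\Phi$ is invariant. ∎

So the resonances are among the characteristic values of $I-\mathbb T$, with multiplicity. The two sets coincide wherever $\|\mathbb T|_{\ker\Phi}\|<1$.

## 6 Resonances for the n-centers problem

### 6.1 A finite matrix and the gap

Let $|\lambda|\le M\Lambda^2$. Take $\tau=\varepsilon^4$, a fixed large $r$, and the usual $C^r$ norm. By (5.5),
$$\mathbb T=\iota\,\mathsf W\pi+\mathsf R,\qquad \|\mathsf R\|\le C(\varepsilon_*\|\mathsf W\|+\varepsilon^4).\tag{6.1}$$
Here $\pi:X\to\ell^1(\mathcal N)$ applies $\pi_e$ to each amplitude in $Y$ and vanishes on $X'$. The matrix $\mathsf W$ is diagonal with entries $\alpha e^{i\lambda\ell_e}$, where $e$ is the last edge. The map $\iota$ inserts the functions $\beta_{el}$ times the merging factors. Both $\pi$ and $\iota$ are bounded and independent of $\lambda$.

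*Proof of Theorem 2.1.* By (6.1), $\|\mathbb T\|\le C\alpha e^{|\operatorname{Im}\lambda|\ell_{\max}}+C\varepsilon^4$. This is less than $1$ in the stated region. ∎

Put $\mathsf B=\pi\iota$. Where $\|\mathsf R\|\le1/2$, the characteristic values of $I-\mathbb T$ are the zeros of
$$\mathcal Z(\lambda)=\det\big(I-\mathsf W\pi(I-\mathsf R)^{-1}\iota\big)=\det\big(I-\mathsf W(\mathsf B+O(\|\mathsf R\|))\big).\tag{6.2}$$

Two solutions of the eikonal equation satisfy $(\nabla\varphi+\nabla\varphi')\cdot\nabla(\varphi-\varphi')=0$. So a merging factor varies by only $O(\varepsilon)$ along the axis. By (5.3), the entry of $\mathsf B$ for the transition from $\mathbf w$ to $\mathbf w'$ is
$$m_{el}\,e^{i\Delta/\hbar}+O(\varepsilon),\qquad \Delta=(\mathcal T_l\varphi_{\mathbf w}-\varphi_{\mathbf w'})(x_{jl}).\tag{6.3}$$
Let $\mathsf B_0$ be this matrix without the error terms. Matrix norms are taken on $\ell^1(\mathcal N)$.

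### 6.2 The fractal upper bound

*Proof of Theorem 2.2.* Now $E$ is fixed and $|\lambda|\le2A$. By Corollary 5.2 there is a net with $\#\mathcal N=O(\hbar^{-\delta'})$.

By (5.4), each operator $\mathcal L$, with or without a merging factor, has the form
$$a\mapsto\int b(x,\rho)\,(Ja)(\Gamma(x,\rho))\,d\rho$$
up to an error that is $o(1)$ as $\hbar\to0$. The function $b$ is bounded in every $C^m$. The norm of this operator for the supremum norm, summed over $l$, is at most a number $K(\lambda)$ independent of $r$, and $K(0)=O(\alpha)$. Let $K_1$ be the maximum of $K(\lambda)$ on the disc.

Since $|\partial_x\Gamma|\le C\varepsilon$, the chain rule and interpolation give
$$\sum_l\|\nabla^r\mathcal La\|_\infty\le2K_1(C\varepsilon)^r\|\nabla^ra\|_\infty+C_r\|a\|_\infty+o(1)\|a\|_{C^r}.$$
Take $r$ so large that $2K_1(C\varepsilon)^r\le1/100$. Use the norm $\|a\|=\|a\|_\infty+\varkappa\|\nabla^ra\|_\infty$ with $\varkappa C_r\le1/100$. Then
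$$\sum_l\|\mathcal La\|\le\big(K(\lambda)+\tfrac1{100}\big)\|a\|_\infty+\tfrac1{100}\varkappa\|\nabla^ra\|_\infty+o(1)\|a\|.$$
So $K_0=K_1+1$ is independent of $r$. After enlarging $r$ if necessary, Proposition 5.4 applies with $\tau=1/100$.

Let $\mathsf F$ act on each amplitude in $Y$ by a Fejér mean of fixed high order, and by zero on $X'$. Then $\|\mathsf F\|\le1$ and $\operatorname{rank}\mathsf F=O(\#\mathcal N)$. The ratio $\|a-\mathsf Fa\|_\infty/\|a\|$ is as small as we wish. Hence $\|\mathbb T(I-\mathsf F)\|\le1/2$, and $I-\mathbb T$ is equivalent to
$$I-\mathbb T\mathsf F\big(I-\mathbb T(I-\mathsf F)\big)^{-1}.$$
The determinant of this family is at most $e^{C\#\mathcal N}$ on the disc. At $\lambda=0$ we have $\|\mathbb T\|\le1/10$ if $E\ge E_0$, so the determinant there is at least $e^{-C\#\mathcal N}$. Jensen's formula bounds the number of zeros in $|\lambda|\le A$ by $C\#\mathcal N$. ∎

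### 6.3 The leading string

*Proof of Theorem 2.3.* Let $\ell=\ell_{12}=\ell_{\max}$, and call the edges $(1,2)$ and $(2,1)$ *long*. Let $N$ be minimal with $(C\varepsilon)^N\le\hbar$, so that $N\le E^c$. If $n=2$, or in regime (F), take $N=1$ instead.

Let $\mathcal N$ contain one past for each word with $N$ edges, and identify it with that word. A transition appends a letter and drops the first one. Two of these words consist only of long edges; we call them *periodic*.

Suppose $|\operatorname{Im}\lambda+\ell^{-1}\log(1/\alpha)|\le C$. Then $\mathsf W=\mathsf W_*+O(E^{-c_1})$ for some $c_1>0$, where $\mathsf W_*$ keeps only the words that end in a long edge. After decreasing $c_1$, we get from (6.2)
$$\mathcal Z=\det\big(I-\mathsf T+O(E^{-c_1})\big),\qquad \mathsf T=\mathsf B_0\mathsf W_*.$$

The matrix $\mathsf T$ kills every word that does not end in a long edge. Every other word has exactly one successor that ends in a long edge. So the only cycle of $\mathsf T$ joins the two periodic words. Its weight is $w(\lambda)=b\,\alpha^2e^{2i\lambda\ell}$, where $b$ is independent of $\lambda$ and $|b|\asymp1$. It follows that
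$$\det(I-\mathsf T)=1-w,\qquad \|\mathsf T^p\|\le C|w|^{p/2},\qquad \mathsf T^{p+2}=w\mathsf T^p\quad(p\ge N).$$

The zeros of $1-w$ have the form $\lambda_0+\pi m/\ell$. Take $c=c_1/3$. On the disc of radius $E^{-c}$ about such a zero we have $|w|^N\le C$, so on its boundary
$$(I-\mathsf T)^{-1}=\sum_{p<N}\mathsf T^p+\frac{\mathsf T^N+\mathsf T^{N+1}}{1-w}=O(E^c).$$
By Rouché's theorem $\mathcal Z$ has exactly one zero in the disc.

It remains to show that this zero is a resonance. Let $\mathbf a=\mathbb T\mathbf a$ with $\mathbf a\ne0$, and put $v=\pi\mathbf a$. By (6.1),
$$\mathbf a=\iota\mathsf W_*v+O(E^{-c_1})\|v\|,\qquad v=\mathsf T^Nv+O(NE^{-c_1})\|v\|.$$
So the entries of $v$ on non-periodic words that end in a long edge have total mass $o(\|v\|)$. At least one periodic entry is $\ge c\|v\|$ in modulus.

Consider the component of $\Phi\mathbf a$ on the long edge that follows this periodic word. Up to $o(\|v\|)$ in $L^2$, it is a single term of modulus at least $c\|v\|\,|\beta_{el}|$. Thus $\Phi\mathbf a$ is a nonzero vector in the kernel of $I-\mathcal M'$. ∎

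### 6.4 The fractal Weyl law

*Proof of Theorem 2.4.* Here $\hbar=\varepsilon^{N-\theta}$, and $\theta<1/2$ by (2.2). Since $N\le c\Lambda$, a factor $C^N$ is an arbitrarily small power of $E$ once $c$ is small.

By Lemma 5.1(c), one past for each word with $N$ edges gives a net, with $\#\mathcal N=n(n-1)^N$. Fix $A'>A$ so that (2.2) still holds for $A'$. For $|\operatorname{Im}\lambda|\le A'\Lambda$ we have $\|\mathsf W\|\le\varepsilon^{-1}$ and $\|\mathsf R\|=o(1)$.

**Step 1: every zero of $\mathcal Z$ is a resonance.** Let $\mathbf a\in\ker\Phi$ have norm one, and let $(a_{\mathbf w})$ be its component in $Y$. Then $\|\Phi(a_{\mathbf w})\|\le C\varepsilon^4$. Distinct elements of $\mathcal N$ with the same last edge are at distance at least $(c\varepsilon)^{N-1}\ge\varepsilon^{-1/3}\hbar$.

Let $x_0$ lie on the axis and in $\operatorname{supp}\zeta_e$. Take a bump function of width $\varepsilon^{1/6}$ centered at $x_0$, with integral one and vanishing moments of orders $1,\dots,r$. Test $\Phi(a_{\mathbf w})$ against this bump times $e^{-i\varphi_{\mathbf w}/\hbar}$.

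The term of $\mathbf w$ gives $a_{\mathbf w}(x_0)+O(\varepsilon^{r/6})$. By Lemma 5.1(c) and $r$ integrations by parts, the other terms give $O(\varepsilon^{r/6})$ in total. So $|a_{\mathbf w}(x_0)|\le C\varepsilon^{15/4}$ for $r\ge24$. Since $\#\mathcal N\le\varepsilon^{-1}$, we get $\|\pi\mathbf a\|\le\varepsilon^2$.

Now (6.1) gives $\|\mathbb T|_{\ker\Phi}\|<1$. So the resonances are exactly the zeros of $\mathcal Z$, with multiplicity.

**Step 2: the matrix $\mathsf B$ is invertible.** The transitions go from $au$ to $ub$, where $u$ is a word with $N$ letters and $a,b$ are letters. After permuting rows and columns, $\mathsf B_0$ is therefore a direct sum of $(n-1)\times(n-1)$ blocks indexed by $u$. Within a block the factor $m_{el}$ depends only on $b$. We compute the phases $\Delta(a,b)$ of (6.3).

If $d=3$, everything is symmetric under reflection in the plane of the centers. So in both dimensions we may work in that plane. The caps are then arcs, which we parametrise by arclength measured from the axis.

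Fix one letter $a_0$ and put $\phi_a=\varphi_{au}-\varphi_{a_0u}$. Let $\Gamma_s$ be the critical point for the phase $\varphi_{a_0u}+s\phi_a$, evaluated at the axis point of the last edge of $ub$. Differentiating the critical value in $s$ gives
$$\Delta(a,b)-\Delta(a_0,b)=\int_0^1\phi_a(\Gamma_s)\,ds.$$

The critical point equation gives
$$\Gamma_s=\varepsilon(Y_u+Y_b)+\tilde O(\varepsilon^2).$$
Here $Y_u=O(1)$ is independent of $a,b,s$. The number $Y_b$ is a fixed nonzero multiple of the derivative of $\log q$ in $x'$ along the arc, at the axis points. By (5.2) with $x$ and $x'$ exchanged, the $Y_b$ are distinct.

Next, iterate (5.1). Each step multiplies the derivative at the axis by $\varepsilon$ times a fixed nonzero number, with relative error $\tilde O(\varepsilon)$. Since $N\le\Lambda$, we obtain
$$\phi_a'(0)=P_u\,\varepsilon^{N-1}\big(X_a-X_{a_0}+\tilde O(\varepsilon)\big),\qquad C^{-N}\le|P_u|\le C^N.$$
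The number $X_a$ comes from the derivative of $\log q$ in $x$ at the first collision. By (5.2) the $X_a$ are distinct. Both $(X_a)$ and $(Y_b)$ range over finitely many families that do not depend on $E$ or $N$.

Lemma 5.1(c) gives $|\phi_a''|\le C|\phi_a'(0)|$. Combining these facts,
$$\Delta(a,b)/\hbar=f(a)+f'(b)+t_uX_aY_b+\tilde O(\varepsilon),\qquad t_u=P_u\varepsilon^\theta,$$
with real functions $f$ and $f'$.

Let $V_X$ and $V_Y$ be the Vandermonde matrices of the $X_a$ and the $Y_b$. As $t\to0$,
$$\big(e^{itX_aY_b}\big)_{a,b}=V_X\operatorname{diag}\Big(\frac{(it)^m}{m!}\Big)_{0\le m\le n-2}V_Y^{\mathsf T}+O(t^{n-1}).$$
So this matrix has an inverse of norm $O(|t|^{-(n-2)})$. Since $(n-2)\theta<1/2$, the errors $\tilde O(\varepsilon)$ are negligible, and
$$\|\mathsf B^{-1}\|\le C^N\varepsilon^{-(n-2)\theta}.\tag{6.4}$$

**Step 3: counting.** On the line $\operatorname{Im}\lambda=-A\Lambda$ we have
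$$\|\mathsf W^{-1}\|=\varepsilon^{A\ell_{\min}-\frac{d-1}2},\qquad \|\mathsf R\|=\tilde O\big(\varepsilon^{\frac{d+1}2-A\ell_{\max}}\big).$$
By (2.2) and (6.4), both are smaller than $\|\mathsf B^{-1}\|^{-1}$ by a positive power of $\varepsilon$. Hence on this line
$$\mathcal Z=\det(-\mathsf W\mathsf B)\,\det\big(I+O(\varepsilon^{c})\big).$$
The matrix $\mathsf B$ does not depend on $\lambda$. Each edge is the last edge of $(n-1)^{N-1}$ words. So $\det\mathsf W$ is a constant times $e^{i\lambda\ell_{\rm tot}}$, where
$$\ell_{\rm tot}=2(n-1)^{N-1}\sum_{i<j}|s_i-s_j|.$$
Along the bottom of the rectangle, the argument of $\mathcal Z$ therefore increases by $2R\ell_{\rm tot}+O(\#\mathcal N)$.

On the real axis $\|\mathsf W\|=\alpha$, so $\log\mathcal Z=O(\#\mathcal N)$ there.

On the discs $|\lambda\mp R|\le A'\Lambda$ we have $\log|\mathcal Z|\le C\Lambda\,\#\mathcal N$, and at their centers $\log|\mathcal Z|\ge-C\#\mathcal N$. Backlund's argument, which applies Jensen's formula to the real part of a rotation of $\mathcal Z$ along the vertical diameter, bounds the change of argument on each vertical side by $O(\Lambda\,\#\mathcal N)$. If a zero lies on a side, we move that side slightly.

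The argument principle now gives $R\ell_{\rm tot}/\pi+O(\Lambda\,\#\mathcal N)$ zeros, which is (2.3). Finally, by (2.1) and $N\le c\Lambda$,
$$\delta(E)\log(1/h)=N\log(n-1)+O(1).$$
This proves the last statement. ∎

## 7 Fixed energy and other configurations

The main remaining problem is a lower bound matching Theorem 2.2 at fixed $E$. The obstruction is visible in Step 2. The expansion rate at a collision depends on the scattering angle, so the numbers $t_u$ spread over a range of ratio $C^N$. Once $N\gg\log E$, no single word length makes all of them small and also much larger than the errors.

Three further cases are not covered. One is the range $E^{-5/2}<h\ll1$ between our two regimes. Another is that of configurations with three collinear centers, where forward scattering enters. The last is the count (2.3) for centers that are not coplanar or do not satisfy (2.2).
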